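# A short proof of the real analyticity of the modified Laplacian coflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Li and Y. Li proved that solutions of the modified Laplacian coflow of coclosed $G_2$-structures satisfy local derivative estimates with factorial constants, and hence are real analytic at positive times. We give a short proof of both statements. It is an induction on the order of differentiation, in which the maximum principle is applied to a function with two terms. The argument applies to a general class of Ricci-like flows coupled to tensor fields.

## 1. Introduction

Let $\varphi$ be a $G_2$-structure on a 7-manifold, with metric $g$, dual 4-form $\psi$ and torsion tensor $T$. Grigorian's *modified Laplacian coflow* [G1] of coclosed $G_2$-structures is

$$\partial_t\psi=(dd^*+d^*d)\psi+2d\big((A-\operatorname{tr}T)\varphi\big),\qquad d\psi=0, \tag{1}$$

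where $A$ is a real constant. Grigorian [G2] asked whether its solutions are real analytic. Li and Li answered this as follows [LL1, Theorems 1.1, 1.3 and 5.4]. We write $B_r$ for the open $g(0)$-ball of radius $r$ about a point $p$.

**Theorem 1.** *Let $\psi(t)$, $t\in[0,\tau]$, be a smooth solution of (1) on a 7-manifold $U$, not necessarily compact or complete.*

*(a) Suppose that $\overline{B_{3r/4}}$ is compact, that $A^2\le M$, and that $(|\mathrm{Rm}|^2+|\nabla T|^2+|T|^4)^{1/2}\le M$ on $B_r\times[0,\tau]$. Then there are $C,L$, depending only on $r,M,\tau$, such that for all $k\ge0$*

$$t^{k/2}\big(|\nabla^k\mathrm{Rm}|+|\nabla^{k+1}T|+|\nabla^{k+2}\psi|\big)\le CL^{k/2}\,k!\qquad\text{on }B_{r/2}\times[0,\tau].$$

*(b) For each $t\in(0,\tau]$, the small normal coordinate charts of $g(t)$ form a real analytic atlas of $U$, in which $g(t)$, $\varphi(t)$ and $\psi(t)$ are real analytic.*

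The compactness assumption is the usual one for local estimates; compare [LL1, Theorem 5.4].

### Previous work

Bando [B] proved analyticity for the Ricci flow on compact manifolds by applying the maximum principle to the sums $\sum_{k\le N}t^k|\nabla^k\mathrm{Rm}|^2/((k+1)!)^2$. Kotschwar [Ko] localized this argument, and Lotay and Wei [LW] adapted it to the Laplacian flow of closed $G_2$-structures. For (1), Chen [Ch] proved local derivative estimates without tracking their dependence on $k$.

The only earlier proof of Theorem 1 that I know is that of [LL1], which is also the one outlined in the 2026 account [LL2]. It follows Bando's method with four coupled sums, for $\mathrm{Rm}$, $T$, $\varphi$ and $\psi$, and estimates more than twenty families of error terms. It uses refined higher-order commutator estimates, and it is then localized with a cutoff function that relies on Chen's estimates.

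### What is new

The contribution of this paper is the proof. It differs from the earlier one in three ways.

1. The sums over all orders are replaced by a test function involving two consecutive orders. At step $k$ the good term has size $k^2$, so a crude $O(k^2)$ count of the error terms is enough.
2. All tensors are treated as a single unknown. One convolution inequality handles every nonlinear term, so these terms need not be computed.
3. The argument is local from the start, covers the whole time interval at once, and uses no prior derivative estimate.

Apart from textbook Riemannian geometry and ODE theory, the only inputs are the basic pointwise formulas (11)–(13) below. The estimate is proved in a general form, Theorem 2, which I have not seen stated elsewhere. Kotschwar [Ko, §1] asked whether the constants in Shi's inductive argument grow slowly enough to give analyticity. The proof shows that they do for a suitably weighted induction of that type.

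The individual tools are classical. Pairing consecutive derivatives is Bernstein's technique, used for the Ricci flow by Shi [S]. The weights $k!/(k+1)^2$ come from the method of majorants and are usually credited to Lax. The barrier for the distance function is a form of Calabi's trick [Ca].

### The general estimate

All tensors are covariant. Norms, contractions, $\nabla$ and $\Delta=\operatorname{tr}\nabla^2$ refer to $g(t)$, and $\Box=\partial_t-\Delta$. For a finite tuple of tensors $u=(u_1,\dots,u_l)$, operators act entrywise and $|u|^2=\sum|u_i|^2$.

A *polynomial in $u$* is a finite linear combination, with constant coefficients, of contractions of tensor products of $g$ and the $u_i$, with indices in any order, or a tuple of such expressions. We write $P(u)$ for an unspecified polynomial, and $S*S'$ for a fixed linear combination of contractions of $S\otimes S'$.

Consider metrics $g(t)$ and a tuple of tensors $v(t)$ on an $n$-manifold $U$ such that

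$$\partial_tg=-2\,\mathrm{Ric}+2E(v),\qquad \Box v=Q(u),\qquad\text{where }u=(v,\nabla v,\mathrm{Rm}), \tag{2}$$

and $E$ and $Q$ are polynomials. Put

$$m_k=\frac{k!}{(k+1)^2}.$$

**Theorem 2.** *Let $(g,v)$ be a smooth solution of (2) on $U\times[0,\tau]$. Suppose that $\overline{B_{3r/4}}$ is compact and that $|u|\le K$ on $B_r\times[0,\tau]$, where $K>0$. Then there is $L$, depending only on $n,K,r,\tau$ and the system (2), such that for all $k\ge0$*

$$|\nabla^ku|\le K\,m_k\,(L/t)^{k/2}\qquad\text{on }B_{r/2}\times(0,\tau].$$

Sections 2 and 3 prove Theorem 2. Section 4 shows that such bounds imply analyticity, and Section 5 puts the coflow in the form (2). In Sections 2 and 3, constants $C$ depend only on $n,K,r,\tau$ and the system. **They never depend on the order of differentiation.**

## 2. A pointwise inequality

We write components in an orthonormal frame, with the convention $[\nabla_i,\nabla_j]S_k=-R_{ijkp}S_p$. Let $S$ be a 1-form and $h=\frac12\partial_tg=-\mathrm{Ric}+E$. The variation formula for the connection, the Ricci identity and the contracted Bianchi identity give

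$$\begin{aligned}
([\partial_t,\nabla]S)_{ij}&=-(\nabla_ih_{jp}+\nabla_jh_{ip}-\nabla_ph_{ij})S_p,\\
([\Delta,\nabla]S)_{ij}&=R_{ip}\nabla_pS_j-2R_{aijp}\nabla_aS_p+(\nabla_jR_{ip}-\nabla_pR_{ij})S_p .
\end{aligned}$$

Subtracting,

$$([\Box,\nabla]S)_{ij}=-R_{ip}\nabla_pS_j+2R_{aijp}\nabla_aS_p+(\nabla_iR_{jp}-\nabla_iE_{jp}-\nabla_jE_{ip}+\nabla_pE_{ij})S_p. \tag{3}$$

For a tensor $S$ of rank $q$, the first term occurs once and the others occur once for each index of $S$. Thus

$$[\Box,\nabla]S\ \text{ is a sum of }6q+1\text{ terms }\ \pm W\cdot\nabla S\ \text{ or }\ \pm\nabla W\cdot S. \tag{4}$$

Here $W$ is one of $\mathrm{Rm},\mathrm{Ric},E$, and the dot contracts one or two indices of the first factor with indices of the second.

We claim that

$$\text{each entry of }\Box u\text{ is a finite sum of terms }P(u)\text{ and }P(u)*\nabla u. \tag{5}$$

For $v$ this is (2). For $\nabla v$ it follows from (4) and $\Box\nabla v=\nabla Q(u)+[\Box,\nabla]v$. For $\mathrm{Rm}$, the standard variation formula and Hamilton's computation for the Ricci flow [CK, Chapter 6] give

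$$\Box\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}+E*\mathrm{Rm}+(\text{terms linear in }\nabla^2E).$$

This has the required form because $\nabla E$ is a polynomial in $u$.

The weights $m_k$ satisfy $m_0=1$ and

$$\frac{k+1}4\le\frac{m_{k+1}}{m_k}\le k+1,\qquad\qquad\sum_{i=0}^k\binom ki m_im_{k-i}\le7m_k. \tag{6}$$

The first pair of inequalities is immediate. The sum equals

$$\frac{k!}{(k+2)^2}\sum_{i=0}^k\Big(\frac1{i+1}+\frac1{k-i+1}\Big)^2,$$

which is at most $4m_k\sum_{j\ge1}j^{-2}<7m_k$.

**Lemma 3.** *Let $k\ge0$, $\lambda\ge1$ and $\mu_j=m_j\lambda^j$. Suppose that $|\nabla^ju|\le K\mu_j$ for $0\le j\le k$ at some point of space-time. Then at that point:*

*(i) for each polynomial $P$, we have $|\nabla^jP(u)|\le C_P\,\mu_j$ for $0\le j\le k$;*

*(ii) $\Box|\nabla^ku|^2\le-|\nabla^{k+1}u|^2+C(k+1)^2\lambda\,\mu_k^2$.*

*The constants do not depend on $k$ or $\lambda$.*

*Proof.* The Leibniz rule gives

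$$|\nabla^j(S\otimes S')|\le\sum_i\binom ji|\nabla^iS|\,|\nabla^{j-i}S'|.$$

By (6), bounds of the form $C\mu_j$ therefore pass from $S$ and $S'$ to $S\otimes S'$. A contraction commutes with $\nabla$ and multiplies norms by at most $\sqrt n$. This proves (i).

For (ii), we first apply $\nabla^k$ to (5), and separate the terms in which all $k$ derivatives fall on $\nabla u$. By (6), $\mu_{k-i+1}\le k\lambda\mu_{k-i}$ for $1\le i\le k$. Hence (i) and (6) give

$$|\nabla^k\Box u|\le C|\nabla^{k+1}u|+C\mu_k+C\sum_{i=1}^k\binom ki\mu_i\mu_{k-i+1}\le C|\nabla^{k+1}u|+C(k+1)\lambda\mu_k .$$

Next consider the commutator

$$[\Box,\nabla^k]u=\sum_{l=0}^{k-1}\nabla^l\,[\Box,\nabla]\,\nabla^{k-1-l}u.$$

By (4), it is a sum of at most $Ck^2$ terms $\pm\nabla^l(W\cdot\nabla^{k-l}u)$ or $\pm\nabla^l(\nabla W\cdot\nabla^{k-1-l}u)$ with $l<k$. Both $\binom li$ and $\binom l{i-1}$ are at most $\binom ki$, so each of these terms has norm at most

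$$\sum_{i=0}^k\binom ki|\nabla^iW|\,|\nabla^{k-i}u|\le C\mu_k .$$

Therefore $S=\nabla^ku$ satisfies

$$|\Box S|\le C|\nabla S|+C(k+1)^2\lambda\mu_k.$$

The entries of $S$ have rank at most $k+C$, and $|\partial_tg|\le C$. So

$$\Box|S|^2\le-2|\nabla S|^2+2|S|\,|\Box S|+C(k+1)|S|^2 .$$

Now (ii) follows from $2C|S||\nabla S|\le|\nabla S|^2+C^2|S|^2$ and $|S|\le K\mu_k$. ∎

## 3. Proof of Theorem 2

### The cutoff

Since $|\partial_tg|\le C$, there is a constant $a$ with $1\le a\le C$ such that $a^{-2}g(0)\le g(t)\le a^2g(0)$ on $B_r\times[0,\tau]$. Fix $x_0\in B_{r/2}$. Let $d_t(x)$ be the distance from $x_0$ to $x$ in $(B_r,g(t))$, which is continuous in $(x,t)$. For $\varepsilon\in(0,1]$, to be chosen below, put

$$\rho=\frac r{4a},\qquad D=\{(x,t)\in B_r\times[0,\tau]:d_t(x)\le\rho\},\qquad\eta=\varepsilon\sqrt t\,(\rho^2-d_t^2).$$

Curves from $x_0$ of $g(t)$-length at most $\rho$ stay in the compact set $\overline{B_{3r/4}}$. Hence $D$ is compact, and every $x$ with $d_t(x)<\rho$ is joined to $x_0$ by a minimizing $g(t)$-geodesic.

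The function $\eta$ need not be smooth. However, near any $(x_1,t_1)\in D$ with $\eta(x_1,t_1)>0$, there is a smooth function $\tilde\eta$ with $0<\tilde\eta\le\eta$ such that

$$\tilde\eta=\eta\le C\varepsilon,\qquad|\nabla\tilde\eta|^2\le C\varepsilon,\qquad\tilde\eta\,\Box\tilde\eta\le C\varepsilon\qquad\text{at }(x_1,t_1). \tag{7}$$

To construct it, work with the metric $g(t_1)$, and let $\gamma:[0,1]\to B_r$ be a minimizing geodesic from $x_0$ to $x_1$. Extend each small $w\in T_{x_1}U$ to a parallel field $w(s)$ along $\gamma$, and set

$$e(\exp_{x_1}w,\,t)=\int_0^1\Big|\frac d{ds}\exp_{\gamma(s)}\big(s\,w(s)\big)\Big|^2_{g(t)}\,ds .$$

This is the energy of a curve from $x_0$ to $\exp_{x_1}w$. So $e$ is smooth and $e\ge d_t^2$, with equality at $(x_1,t_1)$. At that point $|\partial_te|\le C\rho^2$, and the first and second variation formulas for energy give

$$|\nabla e|\le2\rho,\qquad\Delta e=2n-2\int_0^1s^2\,\mathrm{Ric}(\gamma',\gamma')\,ds\le C .$$

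Take $\tilde\eta=\varepsilon\sqrt t\,(\rho^2-e)$. The first two bounds in (7) are clear, and the third follows from

$$\tilde\eta\,\Box\tilde\eta=\varepsilon^2(\rho^2-e)\Big[\tfrac12(\rho^2-e)+t(\Delta e-\partial_te)\Big].$$

We take $\varepsilon$ small enough that $\eta\le1$ on $D$.

### The induction

Define continuous functions on $D$ by

$$f_j=\frac{\eta^{2j}\,|\nabla^ju|^2}{K^2m_j^2}.$$

We claim that if $\varepsilon$ is small, depending only on $n,K,r,\tau$ and the system, then

$$f_k\le1\text{ on }D\quad\text{for every }k\ge0. \tag{8}$$

Since $\eta(x_0,t)=\varepsilon\rho^2\sqrt t$, this proves the theorem with $L=(\varepsilon\rho^2)^{-2}$.

By hypothesis $f_0=|u|^2/K^2\le1$. Let $k\ge1$ and assume $f_0,\dots,f_{k-1}\le1$ on $D$. It suffices to show that

$$F=2f_k+f_{k-1}<2\qquad\text{on }D.$$

Suppose not, and choose $(x_1,t_1)$ in the compact set $\{F\ge2\}$ with $t_1$ minimal. Where $\eta=0$ we have $F\le1$. So $\eta(x_1,t_1)>0$, which means that $t_1>0$ and $d_{t_1}(x_1)<\rho$. By continuity, $F(x_1,t_1)=2$, and $F\le2$ at all nearby points with $t\le t_1$. Since $0\le f_{k-1}\le1$, we obtain

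$$\tfrac12\le f_k\le1\qquad\text{at }(x_1,t_1). \tag{9}$$

Near $(x_1,t_1)$, replace $\eta$ by $\tilde\eta$ in the definitions of the $f_j$ and of $F$, and drop the tilde. This does not increase $F$, and it changes no values at $(x_1,t_1)$. The new $F$ is smooth and has a local maximum at $(x_1,t_1)$ relative to $\{t\le t_1\}$. Hence $\Box F\ge0$ there. All further computations take place at this point.

By (9) and the induction hypothesis, Lemma 3 applies with $\lambda=1/\eta$ at every order $j\le k$. Let $S=\nabla^ju$. Since $\Box\eta^{2j}\le2j\eta^{2j-1}\Box\eta$, the product rule and Young's inequality give

$$\begin{aligned}
\Box\big(\eta^{2j}|S|^2\big)&\le\eta^{2j}\,\Box|S|^2+2j\,\eta^{2j-1}(\Box\eta)|S|^2+8j\,\eta^{2j-1}|\nabla\eta|\,|S|\,|\nabla S|\\
&\le\eta^{2j}\Big(\Box|S|^2+\tfrac12|\nabla S|^2\Big)+\Big(2j\,\eta\,\Box\eta+32j^2|\nabla\eta|^2\Big)\eta^{2j-2}|S|^2 .
\end{aligned}$$

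Multiply by $\eta^2/(Km_j)^2$, and use Lemma 3(ii), (7) and $f_j\le1$. Together with (6), this gives

$$\eta^2\,\Box f_j\le-\frac12\Big(\frac{m_{j+1}}{m_j}\Big)^2f_{j+1}+C_0\varepsilon(j+1)^2\le(j+1)^2\Big(C_0\varepsilon-\frac{f_{j+1}}{32}\Big), \tag{10}$$

where $C_0$ is independent of $j$, $k$ and $\varepsilon$.

Apply (10) with $j=k$, discarding the negative term, and with $j=k-1$, using $f_k\ge\frac12$. Since $2(k+1)^2+k^2\le9k^2$, we find

$$0\le\eta^2\,\Box F\le k^2\Big(9C_0\varepsilon-\frac1{64}\Big).$$

This is a contradiction if $\varepsilon<1/(576\,C_0)$, a condition that does not involve $k$. This proves (8), and hence Theorem 2. ∎

## 4. From factorial bounds to analyticity

The following fact is well known (compare [B] and [LW, §3]). We include a direct proof, based on Cartan's description of a metric by Jacobi fields.

**Lemma 4.** *Let $(U,g)$ be a smooth Riemannian manifold, and let $u$ be a tuple of smooth tensors that includes $\mathrm{Rm}$. Suppose that each point has a neighbourhood on which $|\nabla^ku|\le K\lambda^kk!$ for all $k$, for some $K,\lambda>0$. Then the small normal coordinate charts form a real analytic atlas in which $g$ and $u$ are real analytic.*

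*Proof.* Fix $p$ and identify $T_pU$ isometrically with $\mathbb R^n$. Let $\delta<1/\lambda$ be small. For $|x|<\delta$, let $\hat u(x)$ be the parallel transport of $u(\exp_px)$ to $p$ along $\gamma(s)=\exp_p(sx)$.

The derivative $\frac{d^k}{ds^k}\hat u(sx)$ is the transport of $(\nabla^ku)(\gamma',\dots,\gamma')$, with $\gamma'$ inserted in the $k$ derivative slots. Its norm is therefore at most $K(\lambda|x|)^kk!$. By Taylor's theorem,

$$\hat u(x)=\sum_{k\ge0}\frac1{k!}(\nabla^ku)_p(x,\dots,x).$$

By the Cauchy–Schwarz inequality, the $k$th term has norm at most $K(\lambda|x|)^k$ for $x\in\mathbb C^n$ as well. So $\hat u$, and in particular its curvature entry $\hat R$, extends holomorphically to the complex ball $|x|<\delta$.

Let $J(s,x)w$ be the transport to $p$ of the Jacobi field $d(\exp_p)_{sx}(sw)$. The matrix $J$ solves

$$\partial_s^2Jw+\hat R(sx)(Jw,x)x=0,\qquad J(0,x)=0,\qquad\partial_sJ(0,x)=I .$$

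This is a linear ODE whose coefficients are holomorphic in $x$, so $J(1,x)$ is analytic in $x$. Hence so are

$$(\exp_p^*g)_x=J(1,x)^*g_p\qquad\text{and}\qquad(\exp_p^*u)_x=J(1,x)^*\hat u(x).$$

Finally, let $\kappa_1,\kappa_2$ be two such charts containing a point $q$. In each of them the geodesic equation has analytic coefficients, so $\kappa_i\circ\exp_q$ is an analytic local diffeomorphism at $0$. Thus $\kappa_2\circ\kappa_1^{-1}=(\kappa_2\circ\exp_q)\circ(\kappa_1\circ\exp_q)^{-1}$ is analytic near $\kappa_1(q)$. ∎

## 5. Proof of Theorem 1

Write $T_i=T(e_i,\cdot)$ and $(\operatorname{div}T)_j=\nabla_iT_{ij}$. For a 2-tensor $h$ and a $q$-form $\sigma$, put

$$(h\diamond\sigma)_{j_1\dots j_q}=\sum_{a=1}^qh_{j_ap}\,\sigma_{j_1\dots p\dots j_q},$$

with $p$ in the $a$th slot. We use the following pointwise formulas of Karigiannis [Ka] and Grigorian [G1], in the conventions of [G1]; see also [Ch, §1]. Every $G_2$-structure satisfies

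$$\nabla_i\varphi=T_i\lrcorner\psi,\qquad\nabla_i\psi=-T_i\wedge\varphi,\qquad T_{ij}=\tfrac1{24}\nabla_i\varphi_{abc}\,\psi_{jabc}. \tag{11}$$

Along the flow (1),

$$\partial_t\varphi=h\diamond\varphi+X\lrcorner\psi,\qquad\partial_t\psi=h\diamond\psi-X\wedge\varphi,\qquad\partial_tg=2h, \tag{12}$$

where

$$X=d\operatorname{tr}T=\operatorname{div}T,\qquad h=-\mathrm{Ric}+E,\qquad E_{ij}=\tfrac12T_{km}T_{ln}\varphi_{ikl}\varphi_{jmn}+(2A-\operatorname{tr}T)T_{ij}. \tag{13}$$

**The coflow has the form (2).** Regard $A$ as a constant function, and put

$$v=(A,\varphi,\psi,T),\qquad u=(v,\nabla v,\mathrm{Rm}).$$

Then $E$ is a polynomial in $v$, and $\Box A=0$. Differentiating (11) gives

$$\Delta\varphi=(\operatorname{div}T)\lrcorner\psi+P(v),\qquad\Delta\psi=-(\operatorname{div}T)\wedge\varphi+P(v).$$

Subtracting these from (12) and using $X=\operatorname{div}T$, we get

$$\Box\varphi=-\mathrm{Ric}\diamond\varphi+P(v),\qquad\Box\psi=-\mathrm{Ric}\diamond\psi+P(v).$$

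Now consider $\Box\nabla\varphi=\nabla\Box\varphi+[\Box,\nabla]\varphi$. Modulo polynomials in $u$, the first term is $-(\nabla_i\mathrm{Ric})\diamond\varphi$, and by (3) the second is $+(\nabla_i\mathrm{Ric})\diamond\varphi$. So $\Box\nabla\varphi$ is a polynomial in $u$. By (11), so are $\nabla^2\varphi$ and $\nabla^2\psi$. The last formula in (11) then shows that

$$\Box T=(\Box\nabla\varphi)*\psi+\nabla\varphi*\Box\psi+\nabla^2\varphi*\nabla\psi+h*\nabla\varphi*\psi$$

is a polynomial in $u$. Thus (2) holds, with universal polynomials $E$ and $Q$.

**Proof of (a).** The norms $|\varphi|$ and $|\psi|$ are universal constants, and $|\nabla\varphi|+|\nabla\psi|\le C|T|$ by (11). The hypotheses therefore give $|u|\le K$ on $B_r\times[0,\tau]$, with $K$ depending only on $M$. Apply Theorem 2, enlarging $L$ so that $L\ge\tau$.

The tensors $\mathrm{Rm}$, $\nabla T$ and $\nabla^2\psi$ are polynomials in $u$. So Lemma 3(i), with $\lambda=(L/t)^{1/2}$, bounds their $k$th derivatives by $Cm_k(L/t)^{k/2}$ on $B_{r/2}\times(0,\tau]$. Since $m_k\le k!$, this is the required estimate for $t>0$. It extends to $t=0$ by continuity.

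**Proof of (b).** Given $p\in U$, choose $r$ so that $\overline{B_r}$ is compact. Then $u$ is bounded on $B_r\times[0,\tau]$, because it is smooth. By Theorem 2, the hypothesis of Lemma 4 holds near $p$ at each time $t>0$. Since $\varphi$ and $\psi$ are entries of $u$, Lemma 4 gives (b). ∎

**Remark.** From (13) we used only that $X=\operatorname{div}T$ and that $h+\mathrm{Ric}$ is a polynomial in $v$. The same proof therefore applies to the Laplacian flow of closed $G_2$-structures, where $X=\operatorname{div}T=0$, and recovers the analyticity theorem of [LW]. It also applies to Dwivedi's Ricci-harmonic flow of $G_2$-structures [D]. Taking $v$ empty and $E=0$ in Theorem 2 recovers the analyticity theorems of Bando and Kotschwar for the Ricci flow.
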